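# A Computable Degree Bound for the Calculus of Multivariate Dirac Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the distributions in any number of variables that arise from unspecified smooth functions by differentiation, composition and substitution into Heaviside and other semialgebraic functions, followed by integration and distributional differentiation. For every identity of this calculus we compute a degree $D$ such that the identity holds for generic smooth functions if and only if it holds for generic polynomials of degree at most $D$, taken in a bounded coordinate. Exponential factors are allowed, so fundamental solutions of all constant-coefficient operators over the algebraic numbers are covered. Without exponentials, the word problem is equivalent to deciding the equality of two Kontsevich–Zagier periods. It is decidable outright for two large subclasses, and it becomes undecidable once integrals may be substituted into Heaviside functions.

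## 1. Introduction

A computer algebra system for distributions must be able to tell whether two formulas denote the same object. For one variable, and for the bivariate kernels of ordinary boundary problems, Rosenkranz and Serwa (2017) provide this by constructing modules of Heavisides and Diracs with canonical forms. They name several things that remain to be done: truly *multivariate distributions*, the *fundamental solutions* of partial differential operators, and the *substitution* of functions into distributions, for which an algebraic treatment of composition is lacking. We treat the equality problem for a calculus that has all three.

The formulas of interest contain *unspecified functions*. A Green's formula is asserted for every forcing function, and the substitution rule
$$\int_0^1\delta(f(x)-c)\,f'(x)\,dx=H(f(1)-c)-H(f(0)-c)\tag{1}$$
is asserted for every smooth $f$. Thus an identity carries a quantifier over an infinite-dimensional space. One may test it on polynomials, but it is not clear when to stop. For example, $\int_{-1}^1P_N f\,dx=0$, with $P_N$ the Legendre polynomial, holds for all $f$ of degree less than $N$.

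Our main result is that *a sufficient degree can always be computed*. This holds even if the unspecified functions are composed with each other and determine the walls of the Heavisides. Each identity thereby becomes equivalent to the vanishing of one explicit number.

Earlier methods cover parts of this calculus. Without integrals and Heavisides, Plotkin (2020) proves decidability and finds polynomial counterexamples by Hermite interpolation. Ratschan (2023) also treats inequalities, again without integrals. The Euler operator handles a single integral whose integrand depends on the jet at one point (Olver, 1993). Free integro-differential algebras cover one variable without composition (Guo et al., 2014). For several variables and linear substitutions, Rosenkranz et al. (2015) propose normal forms and conjecture their uniqueness. The holonomic approach (Zeilberger, 1990; Oaku, 2013) and the distribution classes of Aizenbud et al. (2024) allow curved walls, but they concern given functions rather than unspecified ones.

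Our method is to substitute a *Gaussian random power series* whose coefficients decay like powers of a parameter $t$, and to study the mean square $Q(t)$ of the defect of the identity. At each point, the integrand inspects only finitely many jets of the function. Since the covariance is rational, $Q$ is a finite-dimensional integral and satisfies a computable differential equation. An identity that holds in degree $D$ forces $Q$ to vanish to order about $D$ at $t=0$, and the differential equation limits this order unless the identity is valid.

Several ingredients are borrowed. The treatment of adaptive Gaussian observations is standard in information-based complexity (Wasilkowski and Woźniakowski, 1984). The differential equation comes from the counting argument of Bernstein (1972) and Lipshitz (1988), combined with a device of Wegschaider (1997). That a procedure making few queries sees only low-order marginals is a familiar idea in complexity theory.

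**Structure of the paper.** Section 2 sets up the *calculus*. Section 3 describes how an expression inspects its functions and shows that the natural meanings of *generic validity* agree (Proposition 8). Section 4 bounds the *order of vanishing* of a nonnegative parameter integral (Proposition 9). The *degree bound* is proved in Section 5 (Theorems 11 and 13). Section 6 contains the applications: fundamental solutions (Proposition 14), the equivalence with the period problem (Theorem 15), unconditional decision procedures (Theorem 16), and a limit to further extension (Proposition 17).

**Notation.** We put $H(a)=1$ for $a>0$ and $H(a)=0$ otherwise. *Semialgebraic* sets and functions are always defined over $\mathbb Q$ and given by formulas. We use the following standard facts (Bochnak et al., 1998).

- Quantifier elimination is effective.
- A semialgebraic function is continuous outside the zero set of a nonzero polynomial.
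- A locally bounded semialgebraic function on $\mathbb R^n$ is bounded by $b(1+|x|)^b$ for some integer $b$. Such a $b$ can be found by quantifier elimination.

The *unknowns* are real functions $f_1,\dots,f_s$ on $\mathbb R^{k_1},\dots,\mathbb R^{k_s}$, where $1\le k_j\le k$. We view them as one function $f$ on the disjoint union $Y$ of these spaces. The spaces $C^r(Y)$ and $C^\infty(Y)$ carry the topology of locally uniform convergence of derivatives. We write $\mathcal P_N$ for the space of $s$-tuples of polynomials of degree at most $N$. Its monomial basis is written $\eta^\alpha$, where the index $\alpha$ also records the component.

## 2. The Calculus of Distribution Expressions

We begin with the formulas that contain no integrals.

**Definition 1.** *Terms* are generated by three rules.

1. Every variable is a term.
2. If $u_1,\dots,u_l$ are terms and $\varphi\colon\mathbb R^l\to\mathbb R$ is semialgebraic and locally bounded, then $\varphi(u_1,\dots,u_l)$ is a term.
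3. If $u_1,\dots,u_{k_j}$ are terms, so is $f_j^{(\alpha)}(u_1,\dots,u_{k_j})$ for every multi-index $\alpha$.

Rule 2 supplies real algebraic constants, sums, products, absolute values, maxima and Heavisides. Rule 3 allows unrestricted composition. A piecewise smooth function with an unspecified interface is the term $f_1(x)+H(f_2(x))f_3(x)$.

**Definition 2.** An *integral expression* with free variables $\lambda\in\mathbb R^\ell$ is a finite $\mathbb Q(i)$-linear combination of integrals
$$\int_{[0,1]^n}u\cdot\exp\big(\rho+i\,\theta(v_1,\dots,v_l)\big)\,dx .$$
Here $u,v_1,\dots,v_l$ are terms in $(\lambda,x)$, the function $\theta$ is real semialgebraic (not necessarily locally bounded), and $\rho$ is a polynomial in $(\lambda,x)$ with real algebraic coefficients.

A *distribution expression* is a finite sum $T=\sum_\alpha\partial_\lambda^\alpha F_\alpha$ with integral expressions $F_\alpha$. It is *exponential-free* if all exponents are zero.

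Throughout, $r\ge1$ bounds the orders of the derivatives of unknowns in the expression at hand. For $f\in C^r(Y)$, an integral expression defines a locally bounded Borel function $F(f)=F(\,\cdot\,;f)$. A distribution expression defines a distribution $T(f)\in\mathcal D'(\mathbb R^\ell)$. We call $T$ *valid* if $T(f)=0$ for a dense set of $f\in C^\infty(Y)$.

Some genericity is needed as soon as unknowns enter a Heaviside: the identity $H(f)+H(-f)=1$ fails for $f=0$. Suppose, however, that every $\varphi$ and $\theta$ applied to terms containing unknowns is continuous. Then $T(f)$ depends continuously on $f$ by dominated convergence, and validity means that $T(f)=0$ for *all* $f$.

Integral expressions are closed under sums, products (by Fubini), complex conjugation, polynomial substitution for the free variables, and integration over bounded semialgebraic sets. They are also closed under the *Rota–Baxter operators*
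$$\int_0^{\lambda_1}F\,d\lambda_1=\lambda_1\int_0^1F(x\lambda_1,\lambda_2,\dots)\,dx .$$
By the Leibniz rule, a distribution expression may be multiplied by any integral expression built from smooth $\varphi$ and $\theta$. What the calculus does not allow is an integral inside the argument of an unknown or of a nonpolynomial function.

**Example 3.** For a term $u$ and a further free variable $c$ we have
$$\delta^{(j)}(u-c)=(-\partial_c)^{j+1}H(u-c).$$
Hence (1) belongs to the calculus. So does the area $\int_{[0,1]^n}\delta(f(x)-c)\,|\nabla f(x)|\,dx$ of the level sets of $f$, and so do the diagonal distributions $\delta^{(j)}(x-\xi)$. If $q$ is a polynomial over $\mathbb Q$ without real critical zeros, the Dirac on the fixed wall $q=0$ is
$$\delta(q)=\sum_j\frac{\partial_jq}{q^2+|\nabla q|^2}\,\partial_jH(q).$$

For testing identities, the distributional derivatives can be removed.

**Lemma 4.** *From a distribution expression $T$ one can compute an integral expression $F$ such that, for every $f\in C^r(Y)$, we have $T(f)=0$ if and only if $F(f)=0$ almost everywhere.*

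*Proof.* Introduce new free variables $h_1,\dots,h_\ell$ and put
$$A_jG(\lambda)=\int_0^{h_j}G(\lambda+v\mathbf e_j)\,dv,\qquad \Delta_jG(\lambda)=G(\lambda+h_j\mathbf e_j)-G(\lambda).$$
Then $A_j\partial_j=\Delta_j$. Choose $e$ larger than all $\alpha_j$ occurring in $T$, and set
$$F=\sum_\alpha\prod_j\Delta_j^{\alpha_j}A_j^{e-\alpha_j}F_\alpha .$$
For fixed $h$ this equals $(h_1\cdots h_\ell)^e\,T(f)*\mu_h$, where $\mu_h$ is a probability measure whose support shrinks to the origin as $h\to0$. So $T(f)=0$ implies $F(f)=0$. Conversely, $F(f)=0$ gives $T(f)*\mu_h=0$ for almost all $h$, and we let $h\to0$. $\square$

## 3. Transcripts and Generic Validity

An integrand learns about $f$ by a fixed number of *queries*, each of which may depend on the earlier answers. Write $\omega=(\lambda,x)$, and let $J f(y)$ be the vector of derivatives of order at most $r$ at $y\in Y$.

**Lemma 5.** *For an integral expression $F$ one can compute $m\ge1$ and locally bounded semialgebraic maps $y_j(\omega,z_1,\dots,z_{j-1})$, $1\le j\le m$, each with values in a fixed component of $Y$, with the following properties. The points $y_1,\dots,y_m$ are distinct for all $\omega$ and all $z=(z_1,\dots,z_m)\in\mathbb R^M$. If the* transcript *$z(\omega,f)$ is defined recursively by $z_j=Jf(y_j)$, then*
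$$F(\lambda;f)=\int_{[0,1]^n}\Theta\big(\omega,z(\omega,f)\big)\,dx,\qquad \Theta=\sum_jc_j\,U_j(\omega,z)\,e^{\rho_j(\omega)+iV_j(\omega,z)}.\tag{2}$$
*Here $U_j,V_j$ are computable semialgebraic functions, and the $U_j$ are locally bounded.*

*Proof.* Add dummy variables so that all summands are integrals over the same cube. Add a summand $0\cdot f_1(0,\dots,0)$ if no unknown occurs. List the $m$ occurrences of unknowns so that each comes after those inside its arguments. The argument $y_j'$ of the $j$-th occurrence is a locally bounded semialgebraic function of $\omega$ and the values of earlier occurrences.

If $y_j'$ differs from $y_1,\dots,y_{j-1}$, put $y_j=y_j'$. The value of the occurrence is then an entry of $z_j$. Otherwise this value is an entry of an earlier jet, and we let $y_j$ be the first unused point among $m$ fixed rational points of the same component. These case distinctions are semialgebraic. Substituting the values into the integrand gives (2). $\square$

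We put $\nu=m(r+1)$ and $N_0=k\nu$. The next lemma is a form of *Hermite interpolation* that remains uniform when nodes collide.

**Lemma 6.** *Let $\Lambda$ be a nonzero linear combination of derivatives of order at most $r$ at $m$ distinct points of the cubes $[-1,1]^{k_j}$. Put $\mu=\max_{|\beta|\le N_0}|\Lambda(\eta^\beta)|$. Then $\mu>0$, and $|\Lambda(\eta^\alpha)|\le2^{\nu|\alpha|}\mu$ for all $\alpha$.*

*Proof.* We work in one component. For each coordinate $\eta_a$, let $\pi_a(\eta_a)$ be the product of $(\eta_a-\xi_a)^{r+1}$ over the given points $\xi$ in this component. Then $\Lambda$ annihilates all multiples of $\pi_a$.

The polynomial $\pi_a$ is monic of degree at most $\nu$, and its coefficient vector has $\ell^1$-norm at most $2^\nu$. By induction on $e$, the remainder of $\eta_a^e$ modulo $\pi_a$ has norm at most $2^{\nu e}$. Hence $\eta^\alpha$ is congruent modulo the $\pi_a$ to a polynomial of degree at most $N_0$ and norm at most $2^{\nu|\alpha|}$. This proves the inequality. If $\mu=0$, then $\Lambda$ annihilates all polynomials, which is impossible. $\square$

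Adaptive queries do not complicate Gaussian densities.

**Lemma 7.** *Let $f$ be a Gaussian random element of $C^r(Y)$ whose jets at any $m$ distinct points $y=(y_1,\dots,y_m)$ have a joint density $\gamma(y;z)$. Then for each $\omega$ the transcript $z(\omega,f)$ has the density $z\mapsto\gamma(y(\omega,z);z)$.*

*Proof.* Let $\gamma_j$ be the joint density for $j$ fixed distinct points. Let $P_j(y,z)$ be the law of $f$ conditioned on having the jets $z_1,\dots,z_j$ at these points. It is given by Gaussian regression and depends measurably on $(y,z)$. We claim that the joint law of the first $j$ answers and of $f$ is
$$\gamma_j(y;z)\,dz_1\cdots dz_j\;P_j(y,z)(df),\qquad y=y(\omega,z).$$
This is trivial for $j=0$. Once $z_1,\dots,z_j$ are fixed, the point $y_{j+1}$ is fixed too. Under $P_j(y,z)$ the jet at this point has density $\gamma_{j+1}/\gamma_j$, and conditioning on it gives $P_{j+1}(y,z)$. This proves the claim for $j+1$. $\square$

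A *chart* is a semialgebraic $C^r$-diffeomorphism $\kappa\colon\mathbb R\to(-1,1)$, applied to $Y$ coordinatewise. A smooth example is $\kappa(y)=y/\sqrt{1+y^2}$. The derivatives of a chart up to order $r$ are bounded, since the derivatives of a bounded semialgebraic function tend to zero at infinity. The jet of $g\circ\kappa$ at $y$ is an invertible linear function of the jet of $g$ at $\kappa(y)$.

**Proposition 8.** *Let $F$ be an integral expression, let $\kappa$ be a chart or the identity, and let $N\ge N_0$. For every $f\in C^r(Y)$ and almost every $p\in\mathcal P_N$, the map $F\colon C^r(Y)\to L^1_{\mathrm{loc}}(\mathbb R^\ell)$ is continuous at $f+p\circ\kappa$. Moreover, $F$ is valid if and only if it vanishes at all its points of continuity.*

*Proof.* The maps $y_j$ and $\Theta$ are continuous outside a closed null set $Z$ in the space of $(\omega,z)$. Choose $p$ with independent standard Gaussian coefficients. By Lemma 6, rescaled if $\kappa$ is the identity, Lemma 7 applies to $f_0=f+p\circ\kappa$. So every transcript has a density. By Fubini, for almost all $p$ we have $(\omega,z(\omega,f_0))\notin Z$ for almost all $\omega$.

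Fix such a $p$, and let $g_1,g_2,\dots$ tend to $f_0$. For each $\omega$ as above, induction on $j$ shows that the $j$-th query point and the $j$-th answer for $g_a$ converge to those for $f_0$. Hence the integrands in (2) converge almost everywhere. The same induction shows that they are uniformly bounded for bounded $\omega$. Dominated convergence proves the first claim.

Since $C^\infty(Y)$ is dense in $C^r(Y)$, a valid $F$ vanishes at its points of continuity. Conversely, the first claim with $\kappa$ the identity shows that these points include a dense subset of $C^\infty(Y)$. $\square$

Points of continuity form a $G_\delta$ set. Hence a valid identity holds on a residual subset of $C^\infty(Y)$, and also for almost every polynomial perturbation of degree $N\ge N_0$ of any given function. By Lemma 4, the same applies to distribution expressions.

## 4. An Effective Flatness Bound

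We now show that a nonnegative parameter integral which vanishes to a certain computable order must vanish to all orders.

**Proposition 9.** *Let $\varphi_j$ be real and $\psi_j$ complex semialgebraic functions on $(0,1)\times\mathbb R^d$, finitely many, such that $\operatorname{Re}\psi_j$ is bounded above and $\varphi_je^{\psi_j}$ is integrable. One can compute an integer $A>0$ with the following property. If*
$$Q(t)=\sum_jc_j\int_{\mathbb R^d}\varphi_j(t,w)\,e^{\psi_j(t,w)}\,dw\qquad(c_j\in\mathbb C)$$
*is nonnegative and $Q(t)=O(t^A)$ as $t\to0$, then $\int_0^1t^{s}Q(t)\,dt<\infty$ for every real $s$.*

*Proof.* We extend $Q$ by zero to $\mathbb R$ and proceed in four steps.

1. *Rational data.* Up to the constant factor $i/(e^i-1)$, the function $\varphi_je^{\psi_j}$ is the integral of $\operatorname{sgn}(\varphi_j)\,e^{v_1+iv_2}$ over
$$0<v_0<|\varphi_j|,\qquad v_1<\operatorname{Re}\psi_j,\qquad \operatorname{Im}\psi_j<v_2<\operatorname{Im}\psi_j+1 .$$
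The absolute integral is $|\varphi_je^{\psi_j}|$. Now substitute $\xi_a/(1-\xi_a^2)$, with $|\xi_a|<1$, for each of the $d'=d+3$ integration variables. We obtain
$$Q(t)=\int u(t,\xi)\,d\xi,\qquad u=\chi Re^{\Psi}\in L^1(\mathbb R^{1+d'}).$$
Here $R,\Psi\in\mathbb Q(i)(t,\xi)$, the function $\chi$ is a linear combination of indicators of bounded semialgebraic sets, and $\operatorname{Re}\Psi$ is bounded above where $\chi\ne0$.

   Compute a nonzero polynomial $h\ge0$ over $\mathbb Q$ that vanishes on the boundaries of these sets and is such that $hR$ and $h\Psi$ are polynomials. The data $h,R,\Psi$ do not depend on the $c_j$.

2. *An annihilator free of $\xi$.* Let $\zeta$ be an indeterminate and $K=\mathbb Q(i)(\zeta)$. For $a+b+|\beta|\le e$ we have
$$t^a\partial_t^b\partial_\xi^\beta\big(h^\zeta Re^\Psi\big)=q\,h^{\zeta-2e-1}e^\Psi$$
with $q\in K[t,\xi]$ of degree $O(e)$. The number of these operators grows like $e^{d'+2}$, while the polynomials $q$ lie in a space of dimension $O(e^{d'+1})$. Increasing $e$ and solving linear systems, we find a nonzero operator
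$$P=\sum_\beta P_\beta(\zeta,t,\partial_t)\,\partial_\xi^\beta,$$
polynomial in $\zeta$, that annihilates $h^\zeta Re^\Psi$.

3. *A differential equation for $Q$.* Put $u_\zeta=h^\zeta u$, with value zero where $h=0$, and $Q_\zeta=\int u_\zeta\,d\xi$. Let $\operatorname{Re}\zeta\ge2e+3$. Off $\{h=0\}$ the function $\chi$ is locally constant, and the derivatives of $u_\zeta$ of order at most $e$ are $O(h^2)$. Hence $u_\zeta$ is a compactly supported $C^e$ function, and $Pu_\zeta=0$ everywhere.

   Choose $\beta$ of minimal total degree with $P_\beta\ne0$. Multiply $Pu_\zeta=0$ by $\xi^\beta$ and integrate over $\xi$. After integration by parts only one summand survives, and we get $P_\beta Q_\zeta=0$. Dividing by a power of $\zeta$, we may assume that $L=P_\beta|_{\zeta=0}$ is nonzero.

   The map $\zeta\mapsto Q_\zeta\in L^1(\mathbb R)$ is holomorphic for $\operatorname{Re}\zeta>0$, and $Q_\zeta\to Q$ as $\zeta\downarrow0$. Therefore $LQ=0$ in $\mathcal D'(\mathbb R)$.

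4. *The Mellin transform.* Write $L=\sum l_{ab}\,t^a\partial_t^b$ and $\hat Q(s)=\int_0^1t^sQ\,dt$. For large $\operatorname{Re}s$ we may pair $LQ=0$ with $H(t)t^s$. This gives
$$\sum_{a,b}(-1)^bl_{ab}\,(s+a)(s+a-1)\cdots(s+a-b+1)\,\hat Q(s+a-b)=0 .$$
Among the nonzero summands with minimal $a-b$, the polynomial factors have distinct degrees, so they do not cancel. After shifting $s$ we obtain a recurrence
$$q_0(s)\hat Q(s)=\sum_{j\ge1}q_j(s)\hat Q(s+j)$$
with polynomial coefficients and $q_0\ne0$. Choose $A$ so that all roots of $q_0$ have real part greater than $-A$.

   If $Q=O(t^A)$, the abscissa of convergence $s_0$ of $\hat Q$ is at most $-A-1$. Were $s_0$ finite, the recurrence would continue $\hat Q$ holomorphically to a neighbourhood of $s_0$. But by Landau's theorem, the Mellin transform of a nonnegative function is singular at a finite abscissa of convergence (Widder, 1941, Ch. II, §5). Hence $s_0=-\infty$. $\square$

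## 5. The Degree Bound

Fix an integral expression $F$ and a chart $\kappa$. We apply Lemma 5 to the integral expression $|F|^2=F\bar F$. In this section $\Theta,m,M,\nu,N_0$ refer to $|F|^2$.

Let the $a_\alpha$ be independent standard Gaussian variables. For $0<t<1$ and $N\le\infty$, put $\tau=t/2$ and define the *random series*
$$g_{t,N}(\eta)=\sum_{|\alpha|\le N}a_\alpha\,\tau^{|\alpha|+1}\eta^\alpha .$$
Let $\|g\|$ be the largest absolute value on the closed cubes of a derivative of $g$ of order at most $r$. The random variable $X=\sum|a_\alpha|\,2^{-|\alpha|}(1+|\alpha|)^r$ has finite moments of all orders, and
$$\|g_{t,N}\|\le\tau X,\qquad\|g_{t,\infty}-g_{t,N}\|\le2^{N+1}\tau^{N+2}X .\tag{3}$$
The components of $g_{t,\infty}$ are independent, and each has the *rational covariance*
$$\mathbb E\,g_{t,\infty}(\eta)\,g_{t,\infty}(\eta')=\tau^2\prod_a(1-\tau^2\eta_a\eta_a')^{-1}.\tag{4}$$

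Compute $b\ge1$ such that $|U_j|\le b(1+|\lambda|+|z|)^b$ and $|\rho_j|\le b(1+|\lambda|)^b$ for $x\in[0,1]^n$. Let $S$ be either $[1,\infty)$ or $[1,2]$. Define the weight $W(\lambda,\sigma)=\sigma^{-b-2}\exp\big(-(1+|\lambda|^2)^b\big)$ and the *mean square defect*
$$Q_N(t)=\int_S\int_{\mathbb R^\ell}W(\lambda,\sigma)\;\mathbb E\,\big|F(\lambda;\sigma g_{t,N}\circ\kappa)\big|^2\,d\lambda\,d\sigma\ \ge0 .$$
By (3), every transcript of $\sigma g_{t,N}\circ\kappa$ is $O(\sigma X)$. Hence the root mean square of each summand of $\Theta$ is at most a constant times
$$\sigma^b(1+|\lambda|)^b\exp\big(b(1+|\lambda|)^b\big),\tag{5}$$
uniformly in $t$, $x$ and $N$. This bound is integrable against $W$.

**Lemma 10.**

1. *For every finite $N\ge N_0$ we have $Q_\infty(t)-Q_N(t)=O(t^{N-N_0})$ as $t\to0$.*
2. *One can compute $D\ge N_0$ with the following property. If $Q_D(t)=O(t^D)$, there are no constants $c,e>0$ such that $Q_\infty(t)\ge ct^e$ for all small $t$.*

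*Proof.* (1) Let $C_N$ be the covariance matrix of the jets of $\sigma g_{t,N}\circ\kappa$ at $m$ fixed distinct points. A nonzero linear form in these jets equals $\Lambda(g_{t,N})$ for a functional $\Lambda$ as in Lemma 6. Its variance is
$$\sum_{|\alpha|\le N}\tau^{2|\alpha|+2}\Lambda(\eta^\alpha)^2\ \ge\ \tau^{2N_0+2}\mu^2>0 .$$
For $\tau\le2^{-\nu-1}$, passing from $N$ to $\infty$ increases this variance by at most
$$\sum_{|\alpha|>N}\tau^{2|\alpha|+2}\,4^{\nu|\alpha|}\mu^2=O(\tau^{2N+4})\,\mu^2 .$$
Therefore $0<C_N\le C_\infty\le(1+\varepsilon)C_N$ with $\varepsilon=O(t^{2(N-N_0)})$, *uniformly in the points and in $\sigma$*.

It follows that $C_N^{-1}\ge C_\infty^{-1}$ and $\det C_\infty\le(1+\varepsilon)^M\det C_N$. So the Gaussian density with covariance $C_N$ is at most $(1+\varepsilon)^{M/2}$ times the one with covariance $C_\infty$. By Lemma 7, the same inequality holds between the densities $\pi_N$ and $\pi_\infty$ of the transcripts, for every $\omega$. Hence
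$$\int\frac{(\pi_N-\pi_\infty)^2}{\pi_\infty}\,dz=\int\frac{\pi_N^2}{\pi_\infty}\,dz-1\le(1+\varepsilon)^{M/2}-1=O(\varepsilon).$$
By Cauchy–Schwarz, the two expectations of $\Theta$ differ by $O(\sqrt\varepsilon)$ times the bound (5). Integrating over $x$ and against $W$ proves the claim.

(2) By Lemma 7 and Fubini, $(2\pi)^{M/2}Q_\infty(t)$ equals
$$\sum_jc_j\int\frac{\sigma^{-b-2}\,U_j}{\sqrt{\det C}}\,\exp\Big(\rho_j+iV_j-(1+|\lambda|^2)^b-\tfrac12z^{\mathsf T}C^{-1}z\Big)\,dz\,dx\,d\lambda\,d\sigma ,$$
where $C$ is the matrix $C_\infty$ at the points $y(\omega,z)$. By (4), $C$ is a computable semialgebraic function of $(t,\sigma,\omega,z)$. The real part of the exponent is bounded above on the domain of integration. By (5), each summand is integrable, jointly with $t\in(0,1)$.

So Proposition 9 provides an integer $A$, and we put $D=N_0+A$. If $Q_D=O(t^D)$, then $Q_\infty=O(t^A)$ by (1). Hence $\int_0^1t^sQ_\infty\,dt$ is finite for all $s$, which excludes a lower bound $ct^e$. $\square$

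We can now prove the main result. The scale $\sigma$ serves to bring the random series close to any given polynomial with a probability that is only polynomially small.

**Theorem 11.** *For every distribution expression $T$ and every chart $\kappa$ one can compute an integer $D$ with the following properties.*

1. *If $T$ is valid, then $T(p\circ\kappa)=0$ for almost all $p\in\mathcal P_D$.*
2. *If $T$ is not valid, then $T(p\circ\kappa)\ne0$ for all $p$ in a nonempty open subset of $\mathcal P_D$.*

*Proof.* By Lemma 4 we may replace $T$ by an integral expression $F$. Take $S=[1,\infty)$ and the $D$ of Lemma 10. Then (1) follows from Proposition 8.

Let $F$ not be valid. We first bound $Q_\infty$ from below. By Proposition 8, $F$ is nonzero at one of its points of continuity. So there are a nonempty open set $\mathcal O\subset C^r(Y)$, a ball $B\subset\mathbb R^\ell$ and $c>0$ with
$$\int_B|F(\lambda;f)|^2\,d\lambda\ge c\qquad(f\in\mathcal O).$$
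By the Weierstrass theorem on the open cubes, $\mathcal O$ contains $p_0\circ\kappa$ for some polynomial $p_0$, say $p_0\in\mathcal P_N$. Choose $\varepsilon>0$ so that $g\circ\kappa\in\mathcal O$ whenever $\|g-p_0\|<2\varepsilon$.

Let $\tau^{-N-1}\le\sigma\le2\tau^{-N-1}$. The coefficients of $\sigma g_{t,N}$ are independent centred Gaussians with standard deviations between $1$ and $2\tau^{-N}$. Hence
$$\mathbb P\big(\|\sigma g_{t,N}-p_0\|<\varepsilon\big)\ge c'\,\tau^{N\dim\mathcal P_N}$$
with $c'>0$ independent of $t$ and $\sigma$. The remainder $\sigma(g_{t,\infty}-g_{t,N})$ is independent of $g_{t,N}$. By (3), for small $t$ its norm is less than $\varepsilon$ with probability at least $1/2$. Integrating over these $\sigma$ and over $\lambda\in B$ gives
$$Q_\infty(t)\ge c''\,t^{\,N\dim\mathcal P_N+(N+1)(b+1)}$$
for small $t$, with $c''>0$.

By Lemma 10(2), $Q_D$ is not identically zero. So $F(p\circ\kappa)\ne0$ on a subset of $\mathcal P_D$ of positive measure. By Proposition 8 this subset contains a point of continuity, and (2) follows. $\square$

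**Remark 12.** The integer $A$ of Proposition 9 does not depend on the coefficients $c_j$. Hence, given $T_1,\dots,T_q$, one computable $D$ works for all their complex linear combinations. The space of valid linear relations among the $T_j$ can thus be read off from $\mathcal P_D$.

The chart is needed only because nested unknowns can send query points to infinity. In two important cases it can be dropped. We call $T$ *confined* if the arguments of its unknowns are bounded, independently of $f$, when the variables range over a bounded set. This holds whenever unknowns are not nested. We call $T$ *polynomial in the unknowns* if no unknown occurs in an exponent and only polynomials $\varphi$ are applied to terms containing unknowns. In this case nesting is unrestricted.

**Theorem 13.** *Let $T$ be confined or polynomial in the unknowns. One can compute $D$ such that $T$ is valid if and only if $T(p)=0$ for almost all $p\in\mathcal P_D$.*

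*Proof.* Lemma 4 preserves both hypotheses, so we consider an integral expression $F$. Necessity follows from Proposition 8. For sufficiency we first rescale.

Compute a polynomial $R(\lambda)\ge1$ that bounds the coordinates of all arguments of unknowns for $x\in[0,1]^n$. In the confined case this is to hold for all $f$. In the polynomial case it is to hold whenever the occurrences of unknowns inside the argument have values in $[-1,1]$. Put
$$F'(\lambda;f)=F\big(\lambda;f(\cdot/R(\lambda))\big).$$
This is the integral expression obtained by replacing each $f_j^{(\alpha)}(u)$ by $R^{-|\alpha|}f_j^{(\alpha)}(u/R)$. Use the chart given by
$$\kappa^{-1}(\eta)=2\eta+\operatorname{sgn}(\eta)\,\frac{\max(2|\eta|-1,0)^{r+1}}{1-\eta^2},$$
so that $\kappa(y)=y/2$ for $|y|\le1$. Induction along the occurrences of unknowns gives
$$F'(\lambda;p\circ\kappa)=F\big(\lambda;p(\cdot/2R(\lambda))\big).\tag{6}$$
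This holds for all polynomials $p$ in the confined case, and for $\|p\|\le1$ in the polynomial case. For fixed $\lambda$, the map $p\mapsto p(\cdot/2R(\lambda))$ is a diagonal automorphism of each $\mathcal P_N$.

*The confined case.* Take $D$ from Theorem 11 for $F'$, and suppose that $F$ vanishes almost everywhere on $\mathcal P_D$. By (6) and Fubini, $F'(p\circ\kappa)=0$ for almost all $p\in\mathcal P_D$. So $F'$ is valid. By Proposition 8 and (6), $F$ then vanishes almost everywhere on every $\mathcal P_N$ with $N\ge N_0$. These polynomials are dense in $C^\infty(Y)$.

*The polynomial case.* Define $Q_N$ and $D$ by Lemma 10 for $F'$, with $S=[1,2]$. For $p=\sum p_\alpha\eta^\alpha\in\mathcal P_N$, the right-hand side of (6) is a polynomial
$$\sum_I F_I(\lambda)\prod_\alpha p_\alpha^{I_\alpha}$$
in the coefficients of $p$. Each $F_I$ is independent of $N$. Its square is bounded by a polynomial in $|\lambda|$ times the exponential factor in (5).

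Let $\tilde Q_N$ be defined like $Q_N$, but with the right-hand side of (6) in place of the left. By (3), the two integrands agree unless $tX>1$. This event has probability $O(t^q)$ for every $q$. By Cauchy–Schwarz, $Q_N-\tilde Q_N=O(t^q)$ for every $q$ and every finite $N$.

Suppose that $F$ vanishes almost everywhere on $\mathcal P_D$. Then $\tilde Q_D=0$, so $Q_D=O(t^D)$. Assume that some $F_I$ is not zero almost everywhere, and put $e=\sum I_\alpha(|\alpha|+1)$. Fix $N>N_0+2e$. On a finite-dimensional space of polynomials in the $a_\alpha$, the Gaussian $L^2$-norm dominates a positive multiple of each coefficient. Hence $\tilde Q_N\ge ct^{2e}$ for some $c>0$. Lemma 10(1) now gives $Q_\infty\ge\frac c2t^{2e}$ for small $t$, contradicting Lemma 10(2). So $F$ vanishes on all polynomials and is valid. $\square$

## 6. Application to the Word Problem

We first check that the calculus is large enough for linear partial differential equations. The formula used below is due to Wagner (2009).

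**Proposition 14.** *Let $P\ne0$ be a polynomial in $n$ variables with algebraic coefficients. Then $P(\partial)$ has a fundamental solution $E$ such that $(2\pi)^nE$ is a distribution expression, computable from $P$.*

*Proof.* For $\zeta\in\mathbb Q^n$ put $S_\zeta(\xi)=\overline{P(i\xi+\zeta)}/P(i\xi+\zeta)$, with value zero on the null set where the denominator vanishes. Let $\bar P$ be the polynomial with conjugate coefficients. Then
$$P(\partial)\big(e^{\zeta\cdot x}\mathcal F^{-1}S_\zeta\big)=e^{\zeta\cdot x}\bar P(\zeta-\partial)\delta=\bar P(2\zeta-\partial)\delta .$$
Let $P_d$ be the leading form of $P$, and choose $\zeta$ with $P_d(\zeta)\ne0$. Taking a $d$-th finite difference shows that
$$E=\frac1{d!\,\bar P_d(2\zeta)}\sum_{j=0}^d(-1)^{d-j}\binom dj\,e^{j\zeta\cdot x}\,\mathcal F^{-1}S_{j\zeta}$$
satisfies $P(\partial)E=\delta$. Moreover,
$$(2\pi)^n\mathcal F^{-1}S_\zeta=\prod_a(1-\partial_a^2)\int_{\mathbb R^n}\frac{S_\zeta(\xi)\,e^{ix\cdot\xi}}{\prod_a(1+\xi_a^2)}\,d\xi .$$
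The substitution $\xi_a=v_a/(1-v_a^2)$ turns the integral into one over a cube, with bounded semialgebraic amplitude and real semialgebraic phase. $\square$

Convolving with $1_Kf$, for a bounded semialgebraic set $K$, gives a distribution expression again. So solution formulas with an unspecified forcing function lie in the calculus.

We turn to the *word problem*, which asks whether a given expression is valid. A real *period* is the value of an absolutely convergent integral of a semialgebraic function (Kontsevich and Zagier, 2001). Every real period can be written effectively as a difference of volumes of two bounded semialgebraic sets (Viu-Sos, 2021).

**Theorem 15.** *From an exponential-free distribution expression $T$ one can compute two bounded semialgebraic sets that have equal volume if and only if $T$ is valid. Conversely, every equality between such volumes is an exponential-free identity. Hence the exponential-free word problem is many-one equivalent to the equality problem for periods.*

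*For arbitrary $T$ one can compute a number, given as a finite sum of absolutely convergent integrals $\int\varphi e^\psi$ with complex semialgebraic $\varphi,\psi$, that vanishes if and only if $T$ is valid.*

*Proof.* Compute $F$ by Lemma 4 and $D$ by Theorem 11. Let $\xi$ consist of $\lambda$ and the coefficients of $p\in\mathcal P_D$. Then $G(\xi)=F(\lambda;p\circ\kappa)$ is an integral expression without unknowns, and $T$ is valid if and only if $G=0$ almost everywhere.

In the exponential-free case, compute $b$ such that the integrand of $|G|^2$ is $O((1+|\xi|^2)^b)$. Then $T$ is valid if and only if
$$\int|G(\xi)|^2\,(1+|\xi|^2)^{-b}\prod_a(1+\xi_a^2)^{-1}\,d\xi=0 .$$
Substitute $\xi_a=v_a/(1-v_a^2)$ and take the real part. The left-hand side becomes the integral of a bounded semialgebraic function over a cube. The two sets are the regions under the graphs of its positive and negative parts.

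In the general case use the weight $\exp(-(1+|\xi|^2)^b)$, with $b$ exceeding the degrees of the polynomials $\rho$. The converse is clear, since a volume is an integral expression. $\square$

In particular, the Kontsevich–Zagier conjecture implies that the exponential-free word problem is decidable. One searches for a derivation of the equality by their rules while approximating both volumes. For two subclasses no conjecture is needed.

**Theorem 16.** *Validity is decidable for distribution expressions that are polynomial in the unknowns and satisfy one of the following conditions.*

1. *There are no exponentials, and rule 2 of Definition 1 is used only for polynomials over $\mathbb Q$ and for Heavisides of rational affine functions of the variables.*
2. *All $\varphi$ and $\theta$ are polynomials.*

*In both cases, validity means vanishing for all smooth $f$.*

*Proof.* By Lemma 4 and Theorem 13, we must decide whether $G(\xi)=F(\lambda;p)$ vanishes almost everywhere, with $p\in\mathcal P_D$. This function is a polynomial in the coefficients of $p$.

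In case 1, its coefficients arise from piecewise polynomial functions on rational polyhedra by affine substitutions and by integration between affine limits. They are therefore computable functions of the same kind, and we test them on each full-dimensional piece.

In case 2, $G$ is real analytic. So it vanishes if and only if the integral of $|G|^2$ over the unit cube is zero. This integral is the value $E(1)$ of a function
$$E(t)=\sum_j\int_{[0,1]^d}q_j\,e^{t\psi_j}\,dw$$
with polynomials $q_j,\psi_j$ over $\overline{\mathbb Q}$. The numbers $E^{(n)}(0)=\sum_j\int q_j\psi_j^n$ are algebraic and computable, and their conjugates grow at most exponentially. For a suitable integer $C$, the first $n+1$ of them have the common denominator $C^{n+1}\operatorname{lcm}(1,\dots,C(n+1))^d$, which also grows at most exponentially. Steps 1–3 in the proof of Proposition 9 do not use positivity, and they compute a linear differential equation for $E$. Thus $E$ is an explicitly given $E$-function.

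The algorithm of Adamczewski and Rivoal (2018) decides whether such a function is transcendental. If it is, the algorithm lists all algebraic points with algebraic value, together with these values. This decides whether $E(1)=0$. Otherwise $E$ is a polynomial. Its degree is bounded by the indicial equation at infinity, and we evaluate it directly. $\square$

Case 2 decides equality of all operators composed of partial derivatives, partial integrals, polynomial substitutions and exponential-polynomial coefficients over the algebraic numbers. For such coefficients this includes the action on smooth functions of the operators of Rosenkranz et al. (2015). It does not settle their conjecture on a particular rewrite system.

Finally, the restriction on substituting integrals cannot simply be dropped. One Heaviside applied to an integral already makes the word problem undecidable.

**Proposition 17.** *No algorithm decides, given a real exponential-free integral expression $F$ without free variables, whether $F(f)\,H(-F(f))=0$ for a dense set of smooth $f$.*

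*Proof.* For a finite graph $\Gamma$ and a symmetric measurable $w\colon[0,1]^2\to[0,1]$, put
$$d(\Gamma,w)=\int_{[0,1]^{V(\Gamma)}}\prod_{ab\in E(\Gamma)}w(x_a,x_b)\,dx .$$
Hatami and Norine (2011) prove that it is undecidable, given integers $c_j$ and graphs $\Gamma_j$, whether $\sum c_j\,d(\Gamma_j,w)\ge0$ for the adjacency step functions $w$ of all finite graphs. By sampling random graphs from $w$, this is equivalent to the inequality for all $w$.

Let $F$ be this sum for $w=u^2/(1+u^2)$, where $u=f(x_a,x_b)+f(x_b,x_a)$. These $w$ are dense in the $L^1$-norm, and $d(\Gamma,\cdot)$ is continuous in that norm. So the inequality holds if and only if $F(f)\ge0$ for all smooth $f$. Since $F$ is continuous in $f$, this is equivalent to the stated identity. $\square$

## 7. Conclusion

In the calculus considered here, unspecified functions, their compositions, curved or unspecified walls and distributional derivatives add no obstacle to decidability beyond the *zero test for constants*. In the exponential-free case the constants needed are exactly the periods.

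Three limitations remain. First, the degree $D$ is computed through quantifier elimination and a large linear system, and we have not estimated its size. A practical procedure will need sharper bounds for special classes. Second, we obtain a zero test rather than *canonical forms* or a presentation by generators and relations. Third, Proposition 17 excludes integrals inside Heavisides, but it says nothing about integrals inside the arguments of smooth unknowns. There an integrand no longer makes finitely many queries, and our method does not apply.
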